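# An elementary proof of $L^p$-Wasserstein contractivity for stochastic differential equations driven by Lévy processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider the equation $\mathrm dX_t=\mathrm dZ_t+b(X_t)\,\mathrm dt$, where the Lévy process $Z$ has a symmetric $\alpha$-stable component and $b$ is dissipative at large distances. We give a short proof of J. Wang's theorem on the exponential decay of $W_p(\delta_xP_t,\delta_yP_t)$ for all $p\in[1,\infty)$. Two solutions receive the same noise except at a sequence of well-separated jumps, and the estimate reduces to summing a geometric series. No coupling operator, auxiliary distance function or stochastic calculus is used. The same argument covers every $\alpha\in(0,2)$, with no smallness condition on the drift.

**Keywords:** compound Poisson process; exponential contractivity; $L^p$-Wasserstein distance; mirror coupling; symmetric stable process.

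## 1. Introduction

Let $(Z_t)_{t\ge0}$ be a Lévy process in $\mathbb R^d$, and let $(P_t)_{t\ge0}$ be the semigroup of the stochastic differential equation (SDE)
$$\mathrm dX_t=\mathrm dZ_t+b(X_t)\,\mathrm dt. \tag{1.1}$$
The drift $b:\mathbb R^d\to\mathbb R^d$ is continuous and satisfies, for some $K_1,K_2,L_0>0$ and $\theta\ge2$,
$$\langle b(x)-b(y),x-y\rangle\le\begin{cases}K_1|x-y|^2,&|x-y|\le L_0,\\ -K_2|x-y|^\theta,&|x-y|>L_0.\end{cases} \tag{1.2}$$
We compare the laws of two solutions by means of
$$W_p(\mu,\mu')=\inf\big\{(\mathbb E|X-Y|^p)^{1/p}:X\sim\mu,\ Y\sim\mu'\big\}\in[0,\infty],\qquad p\ge1.$$
Our only assumption on the noise is that its Lévy measure $\nu$ dominates that of the symmetric $\alpha$-stable process for some $\alpha\in(0,2)$:
$$\nu(\mathrm dz)\ge q(z)\,\mathrm dz,\qquad q(z)=C_{d,\alpha}|z|^{-d-\alpha}. \tag{1.3}$$
As in [10], $d$ and $\alpha$ are fixed, and constants may depend on them.

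**Theorem 1.1.** *Under (1.2) and (1.3), there are constants $\lambda,C>0$, depending only on $\theta,K_1,K_2,L_0$, with the following properties for all $p\ge1$, $t>0$ and $x,y\in\mathbb R^d$.*

*(i) For $\theta\ge2$,*
$$W_p(\delta_xP_t,\delta_yP_t)\le Ce^{-\lambda t/p}\big(|x-y|^{1/p}\vee|x-y|\big). \tag{1.4}$$

*(ii) For $\theta>2$,*
$$W_p(\delta_xP_t,\delta_yP_t)\le Ce^{-\lambda t/p}\,\frac{|x-y|^{1/p}\vee|x-y|}{1+|x-y|\mathbf 1_{(1,\infty)}(t)}. \tag{1.5}$$

This contains Wang's result [10, Theorem 1.2], in which $C$ may depend on $p$, and $K_1L_0^\alpha$ must be small when $\alpha\le1$. Its predecessors for diffusions are due to Eberle [1] and to Luo and Wang [4]. The smallness condition was removed in [5, Theorem 1.1 and Example 1.2], where the $W_1$ estimate is proved for a large class of pure jump noises. Related results were obtained by Majka [6, 7], and [3] puts these couplings in a common framework.

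The proofs in [5, 6, 7, 10] have two main steps. First, a coupling that modifies arbitrarily small jumps is constructed through a martingale problem or a system of SDEs. Then an auxiliary function $\psi$ is designed so that the generator of the coupling satisfies $\widetilde L\psi\le-\lambda\psi$. Recent work such as [12] follows the same plan.

We need neither step. We split off from $Z$ a compound Poisson process with bounded jumps and rate $N>K_1$, and try to merge the two solutions at some of its jump times. Three facts then give the theorem.

* The first attempt comes after an exponential time $S$ of rate $N$. It fails with probability at most a constant times $|x-y|\,\mathbb Ee^{K_1S}$, and this expectation is finite.
* Every later attempt succeeds with probability bounded away from zero.
* The distance between the solutions has a deterministic bound, so the case $p=1$ implies all the others.

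The ingredients of the coupling are known. Splitting off a compound Poisson part is a standard device; see [8]. The rule used at a single jump is the mirror coupling of Hsu and Sturm [2], applied to Lévy noise in [6], with reflection in a point in place of a hyperplane. The closest construction is that of Xu [11] and Sun, Xie and Xu [9]. They couple maximally at the first large jump after a fixed waiting time, under conditions parallel to $N>K_1$ and (2.5) below, and prove exponential mixing for degenerate equations against bounded Lipschitz test functions. The use of synchronous coupling to pass from (i) to (ii) comes from [10]. Our contribution is to observe that, with bounded jumps, such a scheme yields (1.4) and (1.5) by direct summation. Unlike [5, 6], we make no attempt to optimize $\lambda$.

It was suggested in [6, Remark 1.6] and [5, Section 1.1] that high activity of small jumps may be necessary for (1.4) with $p=1$. Our proof shows that a finite jump rate can suffice, and the following example shows that the threshold $N>K_1$ is sharp.

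**Example 1.2.** Let $b(x)=x-|x|^2x$, and let $Z$ be a compound Poisson process of rate $N$ with jump density proportional to $(3-|z|)^+$. Then (1.4) and (1.5) hold for some $\lambda,C>0$ if and only if $N>1$.

Section 2 constructs the coupling. Section 3 estimates its mean distance and deduces the theorem and the example.

## 2. Coupling construction for SDEs with jumps

Since the noise is additive, (1.1) is solved path by path. For a càdlàg driving path $z$, the function $w=X-z$ solves the ordinary differential equation $w'=b(w+z_t)$. Carathéodory's theorem gives a local solution. By (1.2) and Gronwall's inequality it is unique, and it is global because
$$\langle b(w+z_t),w\rangle\le K_1|w|^2+|b(z_t)||w|.$$
As the limit of its Euler approximations, $X_t$ is a measurable function of $X_0$ and $(z_u)_{u\le t}$. To couple two solutions, it therefore suffices to couple their noises.

### 2.1. Synchronous coupling and mirror coupling

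Put $\kappa=K_2L_0^{\theta-2}$. Suppose that the driving paths of two solutions $X,Y$ have the same increments on $[a,a+t]$. On this interval the noise cancels in $X-Y$, so $r=|X-Y|$ is absolutely continuous. By (1.2), almost everywhere,
$$r'\le K_1r,\qquad\text{and}\qquad r'\le-K_2r^{\theta-1}\le-\kappa r\quad\text{on }\{r>L_0\}.$$
In particular, if $r_{a+t}>L_0$, then $r>L_0$ on the whole interval. Integration gives
$$r_{a+t}\le e^{K_1t}r_a,\qquad r_{a+t}\le L_0\vee(e^{-\kappa t}r_a), \tag{2.1}$$
and, when $\theta>2$,
$$r_{a+t}\le L_0\vee\big(K_2(\theta-2)t\big)^{-1/(\theta-2)}. \tag{2.2}$$

Next we choose the jumps that may be modified. Let $B=\{z:|z|<L_0\}$. The functions
$$h_n(z)=q(z)\wedge n(L_0-|z|)^+$$
are even, Lipschitz and positive exactly on $B$. Their integrals increase to $\int_Bq=\infty$. Fix $n$ with $N:=\int h_n>K_1$, and put $g=h_n/N$. Then $g$ is an even Lipschitz probability density, and
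$$\nu(\mathrm dz)\ge Ng(z)\,\mathrm dz,\qquad N>K_1,\qquad\{g>0\}=B. \tag{2.3}$$
Assumption (1.3) will not be used again.

Two points whose difference is $v$ meet if the first jumps by $z$ and the second by $z+v$. Accordingly, for $u\in[0,1]$, define
$$\Phi(v,z,u)=\begin{cases}z+v,&\text{if }u\,g(z)\le g(z+v),\\ -z,&\text{otherwise}.\end{cases} \tag{2.4}$$

**Proposition 2.1.** *Let $\xi$ have density $g$, and let $U$ be uniform on $[0,1]$ and independent of $\xi$. For every $v\in\mathbb R^d$, the variable $\eta=\Phi(v,\xi,U)$ has density $g$. Moreover, there are $M>0$ and $\gamma\in(0,1)$, depending only on $g$, such that*
$$\mathbb P(\eta\ne\xi+v)\le(M|v|)\wedge\gamma\qquad\text{for }|v|\le L_0. \tag{2.5}$$

*Proof.* The first case of (2.4) contributes $g(w-v)\wedge g(w)$ to the density of $\eta$ at $w$. Since $g$ is even, the second contributes
$$\big(g(-w)-g(-w+v)\big)^+=\big(g(w)-g(w-v)\big)^+.$$
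The sum is $g(w)$. The second case has probability
$$\beta(v)=\int_B\big(g(z)-g(z+v)\big)^+\,\mathrm dz=1-\int g(z)\wedge g(z+v)\,\mathrm dz.$$
By the first expression, $\beta(0)=0$ and $\beta$ is Lipschitz with constant $M=\operatorname{Lip}(g)\operatorname{vol}(B)$. If $|v|\le L_0$, the last integrand is positive near $z=-v/2$, so $\beta(v)<1$. Compactness gives $\gamma$. $\square$

### 2.2. Coupling process

Let $(X_0,Y_0)$ be independent of the noise, with marginal laws $\mu,\mu'$, and suppose that $|X_0-Y_0|\le\rho$ for a constant $\rho\ge0$. Set
$$s=\kappa^{-1}\log\big(1\vee(\rho/L_0)\big),\qquad t_0=\kappa^{-1}\log3.$$
By (2.1), synchronous motion brings a distance of at most $\rho$ into $[0,L_0]$ within time $s$. For a distance of at most $3L_0$, time $t_0$ suffices.

By (2.3) and the Lévy–Khintchine formula, we may realize $Z$ as the sum of a compound Poisson process, with rate $N$ and jump density $g$, and an independent Lévy process. Let $\sigma_1$ be the first jump time of the compound Poisson process after $s$, and let $\sigma_{k+1}$ be its first jump time after $\sigma_k+t_0$. By lack of memory,
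$$\sigma_1=s+S_1,\qquad\sigma_{k+1}=\sigma_k+t_0+S_{k+1}\quad(k\ge1), \tag{2.6}$$
where the $S_k$ are independent exponential variables of rate $N$.

Let $\xi_k$ be the compound Poisson jump at $\sigma_k$, and define $Z'$ by
$$Z_t=Z'_t+\sum_{k\ge1}\xi_k\mathbf 1_{\{\sigma_k\le t\}}.$$
These jumps were selected using the Poisson times alone. Hence the $\xi_k$ are independent with density $g$, and are independent of the $\sigma$-field $\mathcal G_0$ generated by $X_0$, $Y_0$, the whole path $Z'$ and all the $\sigma_k$. Take uniform variables $U_k$ on $[0,1]$, independent of each other and of everything else, and put
$$\mathcal G_k=\mathcal G_0\vee\sigma(\xi_j,U_j:j\le k).$$

Let $X$ be the solution started at $X_0$ and driven by $Z$. Let $Y$ be the solution started at $Y_0$ and driven by
$$\widetilde Z_t=Z'_t+\sum_{k\ge1}\eta_k\mathbf 1_{\{\sigma_k\le t\}},\qquad\eta_k=\Phi(V_k,\xi_k,U_k),\qquad V_k=X_{\sigma_k-}-Y_{\sigma_k-}.$$
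This recursion defines $Y$ for all times, since $Y$ on $[0,\sigma_k)$ involves only $\eta_1,\dots,\eta_{k-1}$, and $\sigma_k\ge(k-1)t_0$. Write $r_t=|X_t-Y_t|$.

**Proposition 2.2.** *For every $t\ge0$, the laws of $X_t$ and $Y_t$ are $\mu P_t$ and $\mu'P_t$. Almost surely,*
$$|V_k|\le L_0\ \ (k\ge1),\qquad r_t\le3L_0\ \ (t\ge\sigma_1),\qquad r_t\le\rho\vee3L_0\ \ (t\ge0). \tag{2.7}$$

*Proof.* The vector $V_k$ is $\mathcal G_{k-1}$-measurable, and $(\xi_k,U_k)$ is independent of $\mathcal G_{k-1}$. By Proposition 2.1, the $\mathcal G_k$-measurable variable $\eta_k$ has conditional density $g$ given $\mathcal G_{k-1}$. Thus the $\eta_k$, like the $\xi_k$, are independent with density $g$ and independent of $\mathcal G_0$. Therefore $(Y_0,\widetilde Z)$ has the same law as $(Y_0,Z)$, which proves the first assertion.

The motion is synchronous except at the times $\sigma_k$. Thus $r_t\le\rho\vee L_0$ before $\sigma_1$, and $|V_1|\le L_0$ by the choice of $s$. Suppose that $|V_k|\le L_0$. The difference $X_{\sigma_k}-Y_{\sigma_k}$ is either $0$ or $V_k+2\xi_k$, so $r_{\sigma_k}\le3L_0$. By (2.1) and the choice of $t_0$, we have $r_t\le3L_0$ on $[\sigma_k,\sigma_{k+1})$ and $|V_{k+1}|\le L_0$. Induction gives (2.7). $\square$

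## 3. Proofs

### 3.1. Key estimate

Since $\gamma<1$ and $N>K_1$, we can fix $\lambda$ such that
$$0<\lambda<\kappa\wedge(N-K_1),\qquad Q:=\gamma\,e^{\lambda t_0}\frac N{N-\lambda}<1.$$

**Proposition 3.1.** *There is $C_0\ge1$, depending only on $\theta,K_1,K_2,L_0$, such that the coupling of Section 2.2 satisfies*
$$\mathbb E\,r_t\le C_0\,\rho\,e^{-\lambda t},\qquad t\ge0.$$

*Proof.* For $0\le t\le s$, (2.1) and the definition of $s$ give $r_t\le\rho e^{-\kappa t}$, which suffices. Now let $t\ge s$. Put $\sigma_0=s$ and
$$A=\rho\,e^{-\kappa s}e^{K_1S_1}.$$
This variable is $\mathcal G_0$-measurable. By (2.1), we have $r\le A$ on $[\sigma_0,\sigma_1)$, and so $|V_1|\le A$.

For $k\ge1$, let $F_k=\{X_{\sigma_k}\ne Y_{\sigma_k}\}$. Outside $F_k$, the solutions agree on $[\sigma_k,\sigma_{k+1})$, and $V_{k+1}=0$. Hence (2.5) and (2.7) give
$$\mathbb P(F_1\mid\mathcal G_0)\le MA,\qquad\mathbb P(F_{k+1}\mid\mathcal G_k)\le\gamma\mathbf 1_{F_k},$$
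and therefore $\mathbb P(F_k\mid\mathcal G_0)\le MA\gamma^{k-1}$. Also $r\le3L_0\mathbf 1_{F_k}$ on $[\sigma_k,\sigma_{k+1})$. All the $\sigma_k$ are $\mathcal G_0$-measurable, so with $c=1\vee(3L_0M/\gamma)$ we obtain, for every $k\ge0$,
$$\mathbb E(r_t\mid\mathcal G_0)\le cA\gamma^k\qquad\text{on }\{\sigma_k\le t<\sigma_{k+1}\}.$$
On this event $e^{\lambda t}\le e^{\lambda\sigma_{k+1}}$. Summing over $k$ and using (2.6), we find
$$e^{\lambda t}\,\mathbb E\,r_t\le c\sum_{k\ge0}\gamma^k\,\mathbb E\big[Ae^{\lambda\sigma_{k+1}}\big]=c\rho\,e^{(\lambda-\kappa)s}\frac N{N-K_1-\lambda}\sum_{k\ge0}Q^k.$$
As $\lambda<\kappa$, the assertion holds with $C_0=cN/[(N-K_1-\lambda)(1-Q)]$. $\square$

### 3.2. Proofs of Theorem 1.1 and Example 1.2

*Proof of Theorem 1.1.* By (2.7) and Proposition 3.1,
$$\mathbb E\,r_t^p\le(\rho\vee3L_0)^{p-1}\,\mathbb E\,r_t\le C_0(\rho\vee3L_0)^{p-1}\rho\,e^{-\lambda t}.$$
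Put $C_1=C_0(1\vee3L_0)$. Whenever $\mu$ and $\mu'$ admit a coupling at distance at most $\rho$, we thus have
$$W_p(\mu P_t,\mu'P_t)\le C_1e^{-\lambda t/p}\big(\rho^{1/p}\vee\rho\big). \tag{3.1}$$
Taking $\mu=\delta_x$, $\mu'=\delta_y$ and $\rho=|x-y|$ proves (i), and also (ii) for $t\le1$.

Let $\theta>2$ and $t>1$. By (2.1) and (2.2), synchronous motion on $[0,1]$ couples $\mu=\delta_xP_1$ and $\mu'=\delta_yP_1$ at distance at most
$$\rho=R\,(|x-y|\wedge1),\qquad R=e^{K_1}\vee L_0\vee\big(K_2(\theta-2)\big)^{-1/(\theta-2)}.$$
Applying (3.1) at time $t-1$ gives
$$W_p(\delta_xP_t,\delta_yP_t)\le C_1Re^\lambda\,e^{-\lambda t/p}(|x-y|\wedge1)^{1/p}.$$
Since $(r\wedge1)^{1/p}\le2(r^{1/p}\vee r)/(1+r)$ for all $r\ge0$, this proves (ii). $\square$

*Proof of Example 1.2.* We have
$$\langle|x|^2x-|y|^2y,x-y\rangle=\tfrac12(|x|^2+|y|^2)|x-y|^2+\tfrac12(|x|^2-|y|^2)^2\ge\tfrac14|x-y|^4.$$
Hence (1.2) holds with $K_1=1$, $K_2=1/8$, $L_0=3$ and $\theta=4$. If $N>1$, then (2.3) holds with the given jump density, and the proof of Theorem 1.1 applies unchanged.

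For the converse, fix $t>0$, and let $y_t$ be the solution of $\dot y_t=b(y_t)$ started at $y\ne0$. Since $b(0)=0$ and $\nabla b(0)$ is the identity, $|y_t|/|y|\to e^t$ as $y\to0$. The function $f(w)=(|y_t|-|w-y_t|)^+$ is $1$-Lipschitz, is bounded by $|y_t|$, and vanishes outside $\{0<|w|<2|y_t|\}$. With probability $e^{-Nt}$ there is no jump up to time $t$, so
$$W_1(\delta_yP_t,\delta_0P_t)\ge P_tf(y)-P_tf(0)\ge|y_t|\Big(e^{-Nt}-(\delta_0P_t)\{w:0<|w|<2|y_t|\}\Big).$$
The last set shrinks to the empty set as $y\to0$. Consequently,
$$\liminf_{y\to0}\frac{W_1(\delta_yP_t,\delta_0P_t)}{|y|}\ge e^{(1-N)t}.$$
Since $t$ is arbitrary, (1.4) fails for $p=1$ when $N\le1$. $\square$
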